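\documentclass[reqno,twoside]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Wo}{\mathring{W}^{1,2}_{\alpha}}
\newcommand{\Wa}{W^{1,2}_{\alpha}}
\newcommand{\Wb}{W^{2,2}_{\alpha}}
\newcommand{\LL}{{\mathsf L}}
\newcommand{\hh}{{\mathsf h}}
\newcommand{\B}{{\mathcal B}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Maximal regularity for Dirichlet problems]
{Sharp conditions for maximal regularity in Ornstein--Uhlenbeck Dirichlet problems on subsets of Hilbert spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ be a centered Gaussian measure with covariance $Q$ in an infinite dimensional Hilbert space, and let ${\mathcal L}_\alpha$, $0\le\alpha\le1$, be the associated Ornstein--Uhlenbeck operators. Da Prato and Lunardi asked whether the weak solution of the Dirichlet problem for $\lambda\varphi-{\mathcal L}_\alpha\varphi=f\in L^2(K,\mu)$ belongs to $\Wb(K,\mu)$, at least when $K$ is the unit ball. We show that for the unit ball this holds if and only if $\Tr Q^{2-3\alpha/2}<\infty$, and we give a necessary and sufficient condition for every ball. It holds for all closed convex sets with nonempty interior if and only if $\Tr Q^{1-2\alpha}<\infty$, hence always for the operator ${\mathcal L}_0$ of the Malliavin calculus. It holds for all bounded, strictly star-shaped sets of class $C^{1,1}$ if and only if $\alpha\le2/3$. Interior regularity holds with no condition on $Q$ or $\alpha$.
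\end{abstract}

\maketitle

\section{Introduction and setting of the problem}

This paper is about regularity up to the boundary for elliptic equations in infinitely many variables. Let $H$ be an infinite dimensional separable real Hilbert space, let $Q$ be a symmetric, strictly positive operator of trace class in $H$, and let $\mu$ be the centered Gaussian measure with covariance $Q$. We fix an orthonormal basis such that $Qe_k=\lambda_ke_k$ with $(\lambda_k)$ nonincreasing, and we write $x_k=\langle x,e_k\rangle$. For $0\le\alpha\le1$ set
$$
{\mathcal L}_\alpha\varphi(x)=\tfrac12\Tr[Q^{1-\alpha}D^2\varphi(x)]-\tfrac12\langle x,Q^{-\alpha}D\varphi(x)\rangle .
$$
Given a closed set $K$ with nonempty interior $\mathring K$, $\lambda>0$ and $f\in L^2(K,\mu)$, the problem
\begin{equation}\label{Dir}
\lambda\varphi-{\mathcal L}_\alpha\varphi=f\ \text{ in }K,\qquad \varphi=0\ \text{ on }\partial K
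\end{equation}
has a unique weak solution. We say that $K$ has \emph{maximal regularity} if this solution belongs to $\Wb(K,\mu)$ for every $f$. The definitions are in Section \ref{s:prel}.

Problem \eqref{Dir} was studied by Da Prato and Lunardi in \cite{DL10}. They represented the solution through the stopped Ornstein--Uhlenbeck process and, assuming $\Tr Q^{1-\alpha}<\infty$, they proved $\Wb$ regularity on balls at positive distance from $\partial K$. Regularity up to the boundary is the first open problem listed there, the unit ball being singled out.

The best result that we know of is in their later paper \cite{DL13}. It concerns $\alpha=0$, and it requires a one-sided bound on the Gaussian mean curvatures of the finite dimensional sections of $K$. The bound is satisfied by half-spaces, by certain subgraphs and by small balls, but not by the ball of center $0$ and radius $r$ when $r^2>\Tr Q$. For comparison, in finite dimensions $H^2$ regularity holds in every bounded convex set by Kadlec's theorem \cite{Ka,Gr}; see \cite{LMP} for unbounded drifts. In infinite dimensions regularity in convex sets is known for the Neumann problem \cite{BDPT,DL15,Ca}. Traces and extensions of Sobolev functions are treated in \cite{CL,AMM,WYZZZ}.

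We prove the following.
\begin{itemize}
\item[(A)] \emph{Balls.} The closed ball of center $y$ and radius $r>0$ has maximal regularity if and only if
\begin{equation}\label{ball}
\sum_{k=1}^\infty\lambda_k^{1-3\alpha/2}(\lambda_k+y_k^2)<\infty
\end{equation}
(Theorem \ref{t:ball}). The radius plays no role, and \eqref{ball} is automatic for $\alpha\le2/3$. For the unit ball it reads $\Tr Q^{2-3\alpha/2}<\infty$.
\item[(B)] \emph{Convex sets.} If $\Tr Q^{1-2\alpha}<\infty$, in particular if $\alpha=0$, every closed convex set with nonempty interior has maximal regularity. Neither boundedness nor smoothness is needed (Theorem \ref{t:convex}). If $\Tr Q^{1-2\alpha}=\infty$, there is a bounded one that does not (Theorem \ref{t:cone}).
\item[(C)] \emph{Smooth sets.} If $\alpha\le2/3$, every bounded, strictly star-shaped set of class $C^{1,1}$, in the sense of \eqref{star}, has maximal regularity (Theorem \ref{t:smooth}). For $\alpha>2/3$ this is false whatever $Q$ is, since \eqref{ball} fails for some $y$.
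\end{itemize}
For instance, if $\alpha=1$ and $\lambda_k=(\pi k)^{-2}$, which corresponds to the stochastic heat equation in an interval, no ball has maximal regularity. On the other hand, the trace assumption of \cite{DL10} is not needed for interior regularity (Proposition \ref{p:int}).

As in \cite{DL13}, we start from finite dimensional approximations and from the identity that expresses the $L^2$ norm of the Hessian through a boundary integral containing the Gaussian mean curvature. In our situation the curvature is not bounded from below uniformly in the dimension. Its large values are compensated by a weighted gradient estimate, obtained by the method of Agmon \cite{Ag} (Section \ref{s:fin}). This is enough for convex sets (Section \ref{s:convex}). For smooth sets we also use cancellations among the high modes (Section \ref{s:smooth}), through a bilinear form described in the Appendix. The negative results are in Section \ref{s:neg}. Condition \eqref{ball} says that $|x-y|^2$ belongs to the domain of $(-{\mathcal L}_\alpha)^{3/4}$ in $L^2(H,\mu)$, so it is a counterpart of the $3/2$ derivatives required of the boundary in the finite dimensional theory of \cite{MS}. We do not treat nonconvex sets other than those of Section \ref{s:smooth}, so some of the examples of \cite{DL13} are not covered here.

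\section{Notation and preliminaries}\label{s:prel}

A dilation of $H$ multiplies $Q$ and ${\mathcal L}_\alpha$ by positive constants, so we assume $\lambda_1\le1$. We denote by $P_n$ the orthogonal projection on $H_n:=\mathrm{span}\{e_1,\dots,e_n\}$, and by $\widetilde u$ the null extension to $H$ of a function $u$ defined in $K$. The symbol $\|\cdot\|$ stands for the $L^2$ norm of a scalar, vector or matrix valued function on its domain. Matrices have the Hilbert--Schmidt norm unless otherwise stated. We set
$$
\nabla_k:=\lambda_k^{(1-\alpha)/2}D_k,\qquad \nabla_k^*:=-\nabla_k+\lambda_k^{-(1+\alpha)/2}x_k,\qquad
\LL:=2{\mathcal L}_\alpha=-\sum_k\nabla_k^*\nabla_k ,
$$
$\nabla u=(\nabla_ku)_k$, $\nabla^2u=(\nabla_h\nabla_ku)_{h,k}$, and
$$
\Gamma(u):=|\nabla^2u|^2+\sum_k\lambda_k^{-\alpha}(\nabla_ku)^2 .
$$
The operator $\nabla_k^*$ is the formal adjoint of $\nabla_k$ in $L^2(H,\mu)$, and
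\begin{equation}\label{comm}
\nabla_h\nabla_k^*-\nabla_k^*\nabla_h=\delta_{hk}\lambda_k^{-\alpha}.
\end{equation}
For smooth functions of finitely many variables, \eqref{comm} gives Bochner's identity
\begin{equation}\label{Bochner}
\Gamma(u)=(\LL u)^2+\sum_k\nabla_k^*G_k,\qquad G:=\LL u\,\nabla u-\nabla^2u\,\nabla u .
\end{equation}

\subsection{Sobolev spaces over $H$}
The space $\Wa(H,\mu)$ is the completion of the smooth cylindrical functions in the norm $\|v\|_1:=(\|v\|^2+\|\nabla v\|^2)^{1/2}$. We use freely some standard facts, see \cite[Ch.~5]{Bo}, \cite[Ch.~9]{DZ}. A function $v\in L^2(H,\mu)$ belongs to $\Wa(H,\mu)$ if and only if it has weak derivatives with $\sum_k\|\nabla_kv\|^2<\infty$, as one sees from its Hermite expansion. Weak derivatives may be checked and computed on almost every line or plane parallel to the axes. Bounded Lipschitz functions are multipliers.

Since $\int x_k^2v^2d\mu=\lambda_k\int(v^2+2x_kvD_kv)\,d\mu$, Young's inequality gives
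\begin{equation}\label{Hardy0}
\|x_kv\|^2\le2\lambda_k\|v\|^2+4\lambda_k^{1+\alpha}\|\nabla_kv\|^2,\qquad v\in\Wa(H,\mu).
\end{equation}
In particular $\nabla_k^*$ is bounded from $\Wa(H,\mu)$ to $L^2(H,\mu)$. For a finite family $U=(U_k)$ in $\Wa(H,\mu)$, \eqref{comm} yields
\begin{equation}\label{div}
\Big\|\sum_k\nabla_k^*U_k\Big\|^2-\sum_k\lambda_k^{-\alpha}\|U_k\|^2=\sum_{h,k}\int_H\nabla_hU_k\nabla_kU_h\,d\mu\le\|\nabla U\|^2 .
\end{equation}

\subsection{Sobolev spaces over $K$}
As in \cite{DL10}, $\Wa(K,\mu)$ consists of the restrictions to $K$ of the elements of $\Wa(H,\mu)$, and $\Wo(K,\mu)$ consists of those $u$ such that $\widetilde u\in\Wa(H,\mu)$. Let ${\mathcal T}(K)$ be the set of functions in $C^2_b(H)$ whose support is bounded and at positive distance from $K^c$. As in \cite{DL13}, second derivatives are meant in the weak sense: $u\in\Wa(K,\mu)$ belongs to $\Wb(K,\mu)$ if there are functions $\nabla_h\nabla_ku$ in $\mathring K$ such that $\|\nabla^2u\|<\infty$ and
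\begin{equation}\label{weakder}
\int_K\nabla_ku\,\nabla_h^*\Psi\,d\mu=\int_K\nabla_h\nabla_ku\;\Psi\,d\mu,\qquad\Psi\in{\mathcal T}(K).
\end{equation}

We say that $K$ has the \emph{segment property} if for each $a\in\partial K$ there are a ball $N$ centered at $a$ and $e\in\bigcup_nH_n$ such that $(K\cap N)+se\subset\mathring K$ for $0<s<1$. Convex sets with nonempty interior have it (choose $e$ with $a+e\in\mathring K$). So do the sets $\{g\le0\}$ with $g\in C^1(H)$ and $Dg\ne0$ on $\{g=0\}$. The property implies $\mu(\partial K)=0$, because each line parallel to $e$ meets $\partial K\cap N$ in a finite set. Arguments like the next one are used in \cite{Hi,WYZZZ}.

\begin{lem}\label{l:dense}
The functions vanishing outside a compact set are dense in $\Wa(H,\mu)$. If $K$ has the segment property, the functions vanishing outside a compact subset of $\mathring K$ are dense in $\Wo(K,\mu)$, and so is ${\mathcal T}(K)$.
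\end{lem}
\begin{proof}
By truncation it is enough to approximate a bounded $v$. Choose $1\le b_k\to\infty$ with $\sum b_k^2\lambda_k<\infty$. The function $\Phi=\sum b_kx_k^2$ belongs to $\Wa(H,\mu)$ and has compact sublevel sets, and $v\min\{1,(2-\Phi/m)_+\}\to v$ in $\Wa(H,\mu)$ as $m\to\infty$. This proves the first statement.

For the second one, by a finite Lipschitz partition of unity we may assume that $v$ vanishes outside a compact subset of $K\cap N$, with $N$, $e$ as above. The translates $v(\cdot-se)$ vanish outside compact subsets of $\mathring K$. They converge to $v$ as $s\downarrow0$, since the Cameron--Martin densities of the shifts are uniformly bounded on bounded sets. Finally, if $v$ vanishes outside a compact subset of $\mathring K$, multiply cylindrical approximations of $v$ by an element of ${\mathcal T}(K)$ equal to $1$ on that set.
\end{proof}

Thus, under the segment property, \eqref{weakder} extends to all $\Psi\in\Wo(K,\mu)$. It follows that $\theta\nabla_ku\in\Wo(K,\mu)$ whenever $u\in\Wb(K,\mu)$ and $\theta$ is a bounded Lipschitz function vanishing outside $K$.

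\subsection{The weak solution to \eqref{Dir}}
This is the unique $\varphi\in\Wo(K,\mu)$ such that
\begin{equation}\label{weak}
\lambda\int_K\varphi v\,d\mu+\frac12\int_K\langle\nabla\varphi,\nabla v\rangle\,d\mu=\int_Kfv\,d\mu
\end{equation}
for all $v\in\Wo(K,\mu)$. We write $\varphi=R(\lambda,L^K_\alpha)f$, where $L^K_\alpha$ is the self-adjoint operator associated with the form, and we put $L_\alpha:=L^H_\alpha$. Taking $v=\varphi$ gives $\lambda\|\varphi\|\le\|f\|$ and $\lambda\|\nabla\varphi\|^2\le2\|f\|^2$. Taking $v=\varphi_-$ shows that $R(\lambda,L^K_\alpha)$ preserves positivity.

\section{Interior regularity}

\begin{prop}\label{p:int}
Let $\alpha\in[0,1]$, let $K\neq H$ be closed with nonempty interior, and set $\theta=\min\{1,\dist(\cdot,K^c)\}$. The weak solution to \eqref{Dir} has weak second derivatives in $\mathring K$, and
$$
\int_K\theta^2\,\Gamma(\varphi)\,d\mu\le(64+12/\lambda)\|f\|^2 .
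$$
In particular $\varphi\in\Wb(B,\mu)$ for every ball $B$ at positive distance from $K^c$.
\end{prop}
\begin{proof}
For a polynomial $u$, multiply \eqref{Bochner} by $\theta^2$ and integrate by parts. Since $|\nabla\theta|\le1$, Young's inequality gives
$$
\int_H\theta^2\Gamma(u)\,d\mu\le4\|\theta\LL u\|^2+6\|\nabla u\|^2 .
$$
This extends to $u\in D(L_\alpha)$, because the Hermite polynomials are a basis of eigenfunctions. Let $V\in C_b(H)$ vanish in $K$ and be positive elsewhere, and let $\varphi_\eps\in D(L_\alpha)$ solve $(\lambda-L_\alpha+V/\eps)\varphi_\eps=\widetilde f$. It is proved in \cite[\S3]{DL10} that $\lambda\|\varphi_\eps\|\le\|f\|$, that $\lambda\|\nabla\varphi_\eps\|^2\le2\|f\|^2$, and that $\varphi_\eps\to\widetilde\varphi$ weakly in $\Wa(H,\mu)$ along a sequence $\eps\to0$. Since $\theta V=0$ we have $\|\theta\LL\varphi_\eps\|\le4\|f\|$, and the statement follows by weak compactness.
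\end{proof}

\section{Finite dimensional estimates}\label{s:fin}

In this section we work in $H_n$, and we still call $\mu$ the image of $\mu$ under $P_n$. \emph{No constant depends on $n$.}

\subsection{A weighted gradient estimate}
Let $\gamma=1/2-\alpha$ if $\alpha<1/2$ and $\gamma=1/2$ otherwise, and let $p=1+3/\gamma$. For integers $j\ge0$ set
\begin{gather*}
\ell_j=2^{-j},\qquad w_j=\ell_j^{-(1+\alpha)/2},\qquad I_j=\{k\ge1:\ \ell_{j+1}<\lambda_k\le\ell_j\},\\
s_j=\Big(\ell_j^{1-\gamma}+4\sum_{k\in I_j}\lambda_k\Big)^{1/2},\qquad\pi_jx=\sum_{k\in I_j}x_ke_k .
\end{gather*}
Note that $\sum s_j^2<\infty$. For $a\in\{1,2,4\}$ we define weights and cutoff functions by
$$
\Lambda_a(x)=1+\sum_jw_j^2|\pi_jx|^2\one_{\{|\pi_jx|\ge as_j\}},\qquad
\theta_{j,a}(x)=\min\Big\{1,\Big(\frac{|\pi_jx|}{as_j}-1\Big)_+^p\Big\}.
$$
For $0\le t\le1$ we have $t^{2p-2}\le\ell_j^{-\gamma}t^{2p}+\ell_j^3$, as one sees by comparing $t^2$ with $\ell_j^\gamma$. Therefore
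\begin{equation}\label{cut}
s_j^2|\nabla\theta_{j,a}|^2\le p^2\ell_j^{1-\alpha}(\ell_j^{-\gamma}\theta_{j,a}^2+\ell_j^3).
\end{equation}
Moreover, $s_j^2\ge\ell_j^{1-\gamma}$ implies
\begin{equation}\label{active}
\ell_j^{-\alpha}\le\ell_j^\gamma w_j^2|\pi_jx|^2\qquad\text{if }|\pi_jx|\ge s_j .
\end{equation}

\begin{lem}\label{l:Hardy}
For every compactly supported Lipschitz function $v$ in $H_n$ we have $\int\Lambda_2v^2\,d\mu\le C\|v\|_1^2$.
\end{lem}
\begin{proof}
Let $\theta=\theta_{j,1}$. Apply \eqref{Hardy0} to $\theta v$ and sum over $k\in I_j$, $k\le n$. Since $2\sum_{I_j}\lambda_k\le|\pi_jx|^2/2$ where $\theta\ne0$, the first term on the right is absorbed. By \eqref{cut} we get
$$
\int w_j^2|\pi_jx|^2\theta^2v^2d\mu\le16\sum_{k\in I_j}\|\nabla_kv\|^2+16p^2\int(\ell_j^{-\alpha}\theta^2+\ell_j)v^2d\mu .
$$
If $16p^2\ell_j^\gamma\le1/2$, the term containing $\ell_j^{-\alpha}$ is absorbed too, by \eqref{active}. For the finitely many other $j$ it is at most $C\|v\|^2$. Now sum over $j$.
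\end{proof}

Let $O\subset H_n$ be a bounded open set with $C^\infty$ boundary, let $f\in C^\infty(\overline O)$, and let $u\in C^\infty(\overline O)$ solve
\begin{equation}\label{Dirn}
\lambda u-{\mathcal L}_\alpha u=f\ \text{ in }O,\qquad u=0\ \text{ on }\partial O .
\end{equation}

\begin{prop}\label{p:Agmon}
We have $\int_O\Lambda_4|\nabla u|^2d\mu\le C\|f\|^2$, with $C$ depending only on $Q$, $\alpha$, $\lambda$.
\end{prop}
\begin{proof}
Set $\omega_j=w_j|\pi_jx|\theta_{j,2}$ and $\omega=(1+\sum_j\omega_j^2)^{1/2}$, so that $\Lambda_4\le\omega^2\le\Lambda_2$. Since $|\pi_jx|\le4s_j$ where $\nabla\theta_{j,2}\neq0$, \eqref{cut} and \eqref{active} give
$$
|\nabla\omega_j|^2\le C\ell_j^{-2\alpha}(\ell_j^{-\gamma}\theta_{j,2}^2+\ell_j^3)\le C(\ell_j^{-\alpha}\omega_j^2+\ell_j).
$$
We have $|\nabla\omega|^2\le\sum_j|\nabla\omega_j|^2$, and $\ell_j^{-\alpha}\le\ell_j^\gamma\Lambda_2$ where $\omega_j\ne0$. Splitting the sum at a large index, for every $\eta>0$ we get $|\nabla\omega|^2\le\eta\Lambda_2\omega^2+C_\eta\Lambda_2$. Lemma \ref{l:Hardy}, applied to the null extensions of $\omega u$ and $u$, yields
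$$
\|u\nabla\omega\|^2\le C\eta\|\omega u\|_1^2+C_\eta\|f\|^2,\qquad\|\omega^2u\|\le C\|\omega u\|_1 .
$$
Testing \eqref{Dirn} with $\omega^2u$ we find
$$
\lambda\|\omega u\|^2+\tfrac12\|\nabla(\omega u)\|^2=\int_Of\omega^2u\,d\mu+\tfrac12\|u\nabla\omega\|^2 .
$$
For small $\eta$ this gives $\|\omega u\|_1\le C\|f\|$. Hence $\|\omega\nabla u\|\le\|\nabla(\omega u)\|+\|u\nabla\omega\|\le C\|f\|$.
\end{proof}

\subsection{Reduction to a boundary inequality}
Write $O=\{g<0\}$ with $g$ smooth and $Dg\ne0$ on $\partial O$. Let $\sigma$ be the Euclidean surface measure of $\partial O$ multiplied by the density of $\mu$, and set
\begin{equation}\label{h}
\hh=\frac1{|Dg|}\Big(\LL g-\frac{\langle\nabla^2g\,\nabla g,\nabla g\rangle}{|\nabla g|^2}\Big)\quad\text{on }\partial O .
\end{equation}
Near $\partial O$ we have $u=\beta g$ with $\beta$ smooth. So, on $\partial O$,
\begin{gather*}
\nabla u=\beta\nabla g,\qquad\LL u=\beta\LL g+2\langle\nabla\beta,\nabla g\rangle,\\
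\nabla^2u=\beta\nabla^2g+\nabla\beta\otimes\nabla g+\nabla g\otimes\nabla\beta .
\end{gather*}
The field $G$ in \eqref{Bochner} then satisfies $\langle G,\nabla g\rangle=\hh|Dg||\nabla u|^2$ on $\partial O$. The divergence theorem gives the following Reilly type identity (compare \cite[\S3]{DL13}):
\begin{equation}\label{Reilly}
\int_O\Gamma(u)\,d\mu=\int_O(\LL u)^2d\mu-\int_{\partial O}\hh\,|\nabla u|^2d\sigma .
\end{equation}
Our goal will be the inequality
\begin{equation}\label{bdry}
-\int_{\partial O}\hh\,v^2d\sigma\le\frac12\int_O|\nabla v|^2d\mu+C\int_O\Lambda_4v^2d\mu,\qquad v\in C^\infty(\overline O).
\end{equation}
An \emph{exhaustion} of $K$ is a sequence, defined for large $n$, of bounded open subsets $O_n$ of $H_n$ with $C^\infty$ boundary, such that $O_n\subset K$ and such that every compact $S\subset\mathring K$ satisfies $P_nS\subset O_n$ for large $n$.

\begin{prop}\label{p:red}
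Assume that $K$ has the segment property and an exhaustion whose members satisfy \eqref{bdry} with the same $C$. Then $K$ has maximal regularity, and there is $C'$ such that the weak solution to \eqref{Dir} satisfies
\begin{equation}\label{max}
\int_K\Gamma(\varphi)\,d\mu\le C'\int_Kf^2d\mu,\qquad f\in L^2(K,\mu).
\end{equation}
\end{prop}
\begin{proof}
By density we may assume that $f$ is a bounded smooth function of finitely many coordinates. Let $u_n$ solve \eqref{Dirn} in $O_n$. Apply \eqref{bdry} to $v=\nabla_ku_n$ and sum over $k$. By \eqref{Reilly}, Proposition \ref{p:Agmon} and $\|\LL u_n\|\le4\|f\|_{L^2(O_n)}$, we get
$$
\|u_n\|_1^2+\int_{O_n}\Gamma(u_n)\,d\mu\le C'\int_{O_n}f^2d\mu .
$$
Extend $u_n$ and its derivatives by zero outside $O_n$ and compose them with $P_n$. Along a subsequence, $u_n\to u$ weakly in $\Wa(H,\mu)$, and each $\nabla_h\nabla_ku_n$ converges weakly in $L^2(H,\mu)$. If $x\notin K$ then $P_nx\notin O_n$ for large $n$. So $u$ vanishes outside $K$, and $\limsup\int_{O_n}f^2d\mu\le\int_Kf^2d\mu$.

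Let $v\in\Wa(H,\mu)$ vanish outside a compact $S\subset\mathring K$. Its conditional expectation given $P_n$ vanishes outside $P_nS$, so it belongs to $H^1_0(O_n)$ for large $n$. Hence, for large $n$, $u_n$ satisfies \eqref{weak} and \eqref{weakder} with test function $v$. Let $n\to\infty$ and use Lemma \ref{l:dense}. We obtain that $u=\widetilde\varphi$ and that the above weak limits are the weak second derivatives of $\varphi$. Then \eqref{max} follows by lower semicontinuity.
\end{proof}

\section{Convex domains}\label{s:convex}

\begin{thm}\label{t:convex}
If $\Tr Q^{1-2\alpha}<\infty$, every closed convex set $K$ with nonempty interior has maximal regularity, and \eqref{max} holds.
\end{thm}
\begin{proof}
Choose $\bar x\in\bigcup_nH_n$ and $r>0$ with $B(\bar x,2r)\subset K$. For large $n$ take a smooth bounded convex open subset $O_n$ of $H_n$ such that
$$
\{x\in H_n:\ |x|\le n,\ \dist(x,K^c)\ge1/n\}\subset O_n\subset K .
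$$
This is an exhaustion, and $B(\bar x,r)\cap H_n\subset O_n$ for large $n$. We prove \eqref{bdry} for $O=O_n$.

Let $\nu=Dg/|Dg|$ be the exterior unit normal. If $\xi\perp\nabla g$, the vector $Q^{(1-\alpha)/2}\xi$ is tangent to $\partial O$, so that $\langle\nabla^2g\,\xi,\xi\rangle\ge0$. Hence the second order terms of \eqref{h} have a nonnegative sum. Using convexity once more, on $\partial O$ we have
\begin{equation}\label{conv}
-\hh\le\langle Q^{-\alpha}x,\nu\rangle,\qquad\langle x-\bar x,\nu\rangle\ge r .
\end{equation}
The assumption forces $\alpha<1/2$, so $\gamma<1-2\alpha$ and $b:=16(\sum_j\ell_j^{-2\alpha}s_j^2)^{1/2}$ is finite. Fix $J$ such that $\pi_j\bar x=0$ for $j\ge J$ and $64\sum_{j\ge J}s_j^2\le r^2/4$, and define
$$
Y(x)=\sum_{j<J}\pi_jx+\sum_{j\ge J}\theta_{j,4}(x)\pi_jx,\qquad X=Q^{-\alpha}Y+\frac{2b}r(Y-\bar x).
$$
Since $|\pi_j(x-Y)|\le8s_j$ for $j\ge J$, we have $|x-Y|\le r/2$ and $|Q^{-\alpha}(x-Y)|\le b$. By \eqref{conv}, $-\hh\le\langle X,\nu\rangle$ on $\partial O$. The field $X$ is locally Lipschitz, and the divergence theorem gives
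\begin{equation}\label{X}
-\int_{\partial O}\hh v^2d\sigma\le\int_O\Big(v^2\sum_k\Big(D_kX_k-\frac{x_kX_k}{\lambda_k}\Big)+2v\langle X,Dv\rangle\Big)d\mu .
\end{equation}
If $j\ge J$ and $|\pi_jx|<4s_j$, then $\pi_jX$ vanishes near $x$. For the other $j$ and for $k\in I_j$ we have $|X_k|\le C\lambda_k^{-\alpha}(|x_k|+|\bar x_k|)$, and almost everywhere
$$
\Big|\sum_{k\in I_j}D_kX_k\Big|\le C\ell_j^{-\alpha}(\#I_j+1)\le Cw_j^2s_j^2 .
$$
Consequently
$$
\Big|\sum_kD_kX_k\Big|+\sum_k\frac{|x_kX_k|}{\lambda_k}+\sum_k\lambda_k^{\alpha-1}X_k^2\le C\Lambda_4 .
$$
In particular $|\langle X,Dv\rangle|\le C\Lambda_4^{1/2}|\nabla v|$. So \eqref{X} implies \eqref{bdry}, and Proposition \ref{p:red} applies.
\end{proof}

\section{Domains with smooth boundaries}\label{s:smooth}

In this section $K=\{g\le0\}$ is bounded and, for some $\bar x\in H$,
\begin{equation}\label{star}
Dg\text{ is Lipschitz in }H,\qquad g(\bar x)<0,\qquad\inf_{\{g=0\}}\langle x-\bar x,Dg(x)\rangle>0 .
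\end{equation}
If $g$ is convex, the third condition follows from the second. We shall also assume that for some $M\ge0$
\begin{equation}\label{H}
\sup_{\{g=0\}}\ \sum_k\lambda_k^{1-3\alpha/2}(\lambda_k+q_k^2)<\infty,\qquad q_k:=(|D_kg|-M|x_k|)_+ .
\end{equation}
This is automatic for $\alpha\le2/3$, since $Dg$ is bounded on $K$.

\begin{thm}\label{t:smooth}
Let $K=\{g\le0\}$ be bounded and satisfy \eqref{star}. If $\alpha\le2/3$, or more generally if \eqref{H} holds, then $K$ has maximal regularity and \eqref{max} holds.
\end{thm}

We first construct an exhaustion. Moving $\bar x$ slightly, we may assume $\bar x\in\bigcup_nH_n$. Convolve $g_{|H_n}$ with an even nonnegative mollifier supported in the ball of radius $\varsigma_n\le1/n$, add $\mathrm{Lip}(Dg)\varsigma_n^2$, and call the result $g_n$. In $H_n$ we have
$$
g\le g_n\le g+C\varsigma_n^2,\qquad|Dg_n-P_nDg|\le C\varsigma_n,\qquad\|D^2g_n\|_{\rm op}\le C .
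$$
The zeros of $g_n$ lie in the compact set $K\cap H_n$ and approach $\{g=0\}$ as $\varsigma_n\to0$. So, if $\varsigma_n$ is small enough, the infimum in \eqref{star} and the supremum in \eqref{H} for $g_n$ are controlled independently of $n$. The sets $O_n=\{g_n<0\}$ form an exhaustion. For large $n$ they lie between the balls of $H_n$ with center $\bar x$ and two fixed radii $r<R$.

From now on we write $g$, $O$ for $g_n$, $O_n$. Set $\Pi_j=\sum_{i\ge j}\pi_i$.

\begin{lem}\label{l:local}
There are $\delta>0$, $J$ and $C$ such that, if $j\ge J$ and $v\in C^\infty(\overline O)$ vanishes where $|\Pi_jx|\ge2\delta$, then
$$
\Big|\int_{\partial O}\hh v^2d\sigma\Big|\le\frac12\|\nabla v\|^2+Cw_j^2\|v\|^2 .
$$
\end{lem}
\begin{proof}
Take $J$ with $\Pi_J\bar x=0$ and $\ell_J<\lambda_1$. Put
$$
\ell=\ell_j,\qquad\eps=\ell^{(1-\alpha)/2},\qquad w=w_j=\eps/\ell,\qquad E=\|\nabla v\|+w\|v\| .
$$
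The small parameters $\delta,\kappa\in(0,1)$ are chosen at the end. The constants $C$ below do not depend on them, nor on $j$.

\medskip\noindent\emph{First step: the boundary as a graph.}
Write $x=\bar x+se+\xi+z$. Here $s\ge0$, and $e$ is a unit vector in the span of the $e_k$ with $\lambda_k>\ell$. The vector $\xi$ lies in the span of those with $\kappa\ell<\lambda_k\le\ell$, and $z$ in the span $Z$ of those with $k\in F:=\{k\le n:\lambda_k\le\kappa\ell\}$. Thus $\Pi_jx=\xi+z$, and we consider only $|\xi+z|<3\delta$.

For small $\delta$, at the zeros of $g$ we have
$$
s\,\partial_sg=\langle x-\bar x,Dg\rangle-\langle\xi+z,Dg\rangle\ge1/C ,
$$
while $g<0$ for $s\le r/2$ and $g>0$ for $s>R$. So in this region $O=\{s<\psi(e,\xi,z)\}$, with $\psi$ smooth and $r/2\le\psi\le R$, and $1/C\le\partial_sg\le C$ on $\partial O$. Let $\nabla'$ and $\LL'$ be the parts of $\nabla$ and $\LL$ with indices in $F$. Differentiating twice the identity $g=0$ on the graph, we find
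\begin{equation}\label{psi}
|D_k\psi|\le C|D_kg|\ \ (k\in F),\qquad\|D_z^2\psi\|_{\rm op}\le C,\qquad|\LL'g+\partial_sg\,\LL'\psi|\le C .
\end{equation}
Moreover
\begin{equation}\label{small}
|\nabla'\psi|\le\eta\eps,\qquad
\eta:=\begin{cases}C\kappa^{(1-\alpha)/2}&\text{if }\alpha<1,\\ C(\delta+\kappa^{1/4})&\text{if }\alpha=1.\end{cases}
\end{equation}
For $\alpha<1$ this follows from $|D_z\psi|\le C$. For $\alpha=1$ it follows from $|D_kg|\le M|z_k|+q_k$, since $\sum_Fq_k^2\le C\kappa^{1/2}$ by \eqref{H}. We assume from now on that $\eta\le1$.

In our coordinates $d\mu=\rho_e(s)\,ds\,dm$. Here $m$ is the product of a measure in $(e,\xi)$ and of the Gaussian measure of $Z$, and
$$
\rho_e(s)=s^{N-1}\exp\Big(-\sum_{k\le N}\frac{\langle\bar x+se,e_k\rangle^2}{2\lambda_k}\Big),\qquad N=\#\{k\le n:\lambda_k>\ell\}\le\frac{\Tr Q}\ell .
$$
Hence $|\rho_e'|\le C\rho_e/\ell$ in $[r/4,R]$. By the coarea formula, $d\sigma/|Dg|=\rho_e(\psi)\,dm/\partial_sg$.

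\medskip\noindent\emph{Second step: flattening.}
Fix a smooth function $\zeta$ with $\zeta(0)=1$ and $\zeta(t)=0$ for $t\ge r/4$. For $t\ge0$ set
$$
V(t,e,\xi,z)=\zeta(t)\,(v\rho_e^{1/2})\big|_{s=\psi(e,\xi,z)-t},
$$
extended by zero for $t\ge r/4$ and for $|\xi+z|\ge3\delta$. Norms of functions of $(t,e,\xi,z)$ are taken with respect to $dt\,dm$. Since $\eps|\partial_sv|\le|\nabla v|$, the bound on $\rho_e'$ and \eqref{small} give
\begin{equation}\label{V}
\|V\|\le C\|v\|,\qquad\eps\|\partial_tV\|+\|\nabla'V\|\le CE ,
\end{equation}
and therefore
\begin{equation}\label{Vsup}
\int\sup_tV^2\,dm\le2\|V\|\|\partial_tV\|\le C\eps^{-1}\|v\|E .
\end{equation}
On $\partial O$ we have $|\LL g-\LL'g|\le C(\kappa\ell)^{-\alpha}$, because $\lambda_k^{-\alpha}\le(\kappa\ell)^{-\alpha}$ for $k\le n$, $k\notin F$. Recall \eqref{h} and \eqref{psi}, and note that $\ell^{-\alpha}/\eps=w$. We obtain
\begin{equation}\label{low}
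\Big|\int_{\partial O}\hh v^2d\sigma\Big|\le|I|+C\kappa^{-\alpha}w\|v\|E,\qquad I:=\int\LL'\psi\,V(0)^2\,dm .
\end{equation}

\medskip\noindent\emph{Third step: the high modes.}
All the indices now run over $F$. Set
$$
a_k(t)=\exp\Big(-\frac t{\eps\lambda_k^{\alpha/2}}\Big),\qquad U_k=a_kV\nabla_k\psi .
$$
Integration by parts in $z$ gives $I=-2\sum_k\int U_k(0)\nabla_kV(0)\,dm$. Let
$$
S_1^2=\sum_k\lambda_k^{-\alpha}\|U_k\|^2,\qquad S_2^2=\sum_{h,k}\|a_kV\nabla_h\nabla_k\psi\|^2 .
$$
By \eqref{small} and \eqref{V}, $\eps\|\partial_tU\|\le S_1+C\eta\eps E$ and $\|\nabla'U\|\le S_2+C\eta\eps E$. Apply Lemma \ref{l:app} for fixed $(e,\xi)$ and integrate, using the Cauchy--Schwarz inequality. This gives
\begin{equation}\label{I}
|I|\le C\eta E^2+C\eps^{-1}(S_1+S_2)E .
\end{equation}

To estimate $S_1$ and $S_2$ we use two facts. First, if the functions $G_k$ do not depend on $t$, then \eqref{Vsup} and $\int_0^\infty a_k^2dt\le\eps\lambda_k^{\alpha/2}$ imply
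\begin{equation}\label{layer}
\sum_k\|a_kVG_k\|^2\le C\|v\|E\,\sup\sum_k\lambda_k^{\alpha/2}G_k^2 .
\end{equation}
Second, on $\partial O$ we have
\begin{equation}\label{tail}
\sum_{k\in F}\lambda_k^{1-3\alpha/2}(\lambda_k+q_k^2)\le C\ell^{(1-3\alpha)/2}=C\eps^2w .
\end{equation}
Indeed, the sum is at most $C\ell^{1-3\alpha/2}$ if $\alpha\le2/3$, and at most $C$ if $\alpha>2/3$, by \eqref{H}.

The rows and columns of $D^2_z\psi$ have bounded length by \eqref{psi}, so that
\begin{align*}
\sum_{h,k}\lambda_k^{1-\alpha/2}\lambda_h^{1-\alpha}(D_{hk}\psi)^2
&\le\sum_{h,k}(\lambda_k^{2-3\alpha/2}+\lambda_h^{2-3\alpha/2})(D_{hk}\psi)^2\\
&\le C\sum_k\lambda_k^{2-3\alpha/2}.
\end{align*}
By \eqref{layer} and \eqref{tail}, $S_2^2\le C\eps^2w\|v\|E$. Next, $|D_k\psi|\le C(|z_k|+q_k)$, with $q_k$ evaluated on the graph. Applying \eqref{Hardy0} to $V$ in the variable $z_k$, we get
\begin{align*}
S_1^2&\le C\sum_k\lambda_k^{1-2\alpha}\big(\|a_kVq_k\|^2+\lambda_k\|a_kV\|^2+\lambda_k^{1+\alpha}\|\nabla_kV\|^2\big)\\
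&\le C\eps^2w\|v\|E+C\kappa\eps^2E^2 .
\end{align*}
Here we used \eqref{layer}, \eqref{tail} and $\lambda_k^{2-\alpha}\le\kappa\eps^2$ for $k\in F$. Now \eqref{low} and \eqref{I} yield
$$
\Big|\int_{\partial O}\hh v^2d\sigma\Big|\le C(\eta+\kappa^{1/2})E^2+C(w\|v\|)^{1/2}E^{3/2}+C\kappa^{-\alpha}w\|v\|E .
$$
Choose $\delta$ and $\kappa$ so that $C(\eta+\kappa^{1/2})\le1/8$, and apply Young's inequality to the last two terms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:smooth}]
By Proposition \ref{p:red} it is enough to prove \eqref{bdry}. Let $\delta$, $J$ be given by Lemma \ref{l:local}, and increase $J$ so that $16\sum_{i\ge J}s_i^2\le\delta^2/2$. Take a smooth $\phi:\R\to[0,\pi/2]$ equal to $0$ in $(-\infty,\delta]$ and to $\pi/2$ in $[2\delta,\infty)$, and set
$$
\chi_j(x)=\cos\phi(|\Pi_jx|)\prod_{J\le i<j}\sin\phi(|\Pi_ix|),\qquad j\ge J .
$$
In $H_n$ only finitely many of these smooth functions are nonzero, and $\sum\chi_j^2=1$. So
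$$
\sum_j|\nabla(\chi_jv)|^2=|\nabla v|^2+v^2\sum_j|\nabla\chi_j|^2,\qquad|\nabla\chi_j|\le C(j+1)\le Cw_j .
$$
The function $\chi_j$ vanishes where $|\Pi_jx|\ge2\delta$ and, if $j>J$, where $|\Pi_{j-1}x|\le\delta$. Apply Lemma \ref{l:local} to $\chi_jv$ and sum:
$$
\Big|\int_{\partial O}\hh v^2d\sigma\Big|\le\frac12\|\nabla v\|^2+C\int_O\Big(1+\sum_{j>J}w_j^2\one_{\{|\Pi_{j-1}x|\ge\delta\}}\Big)v^2d\mu .
$$
If the last sum does not vanish at $x$, let $i\ge J$ be the largest index with $|\Pi_ix|\ge\delta$. The sum is at most $2w_{i+1}^2\le8w_i^2$. The blocks $j\ge i$ with $|\pi_jx|<4s_j$ contribute at most $\delta^2/2$ to $|\Pi_ix|^2$, so $\Lambda_4(x)\ge w_i^2\delta^2/2$. This proves \eqref{bdry}.
\end{proof}

\section{Optimality of the conditions}\label{s:neg}

We show that if the conditions in (A) or (B) fail, a solution in $\Wb$ must have zero gradient on a part of the boundary. For positive data this is impossible. Throughout the section $K$ is convex, and $\varphi=R(\lambda,L^K_\alpha)f$ \emph{is assumed to belong to $\Wb(K,\mu)$}.

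\subsection{Boundary values of the gradient}

\begin{lem}\label{l:Cacc}
Set $\theta_k=\min\{1,\lambda_k^{-\alpha/2}\dist(\cdot,K^c)\}$. Then $\sum_k\lambda_k^{-\alpha}\|\theta_k\nabla_k\varphi\|^2<\infty$.
\end{lem}
\begin{proof}
Let $f_1=2(f-\lambda\varphi)$ and $\Psi\in{\mathcal T}(K)$. Take $v=\nabla_k^*\Psi$ in \eqref{weak}. By \eqref{comm} and \eqref{weakder},
$$
\lambda_k^{-\alpha}\int_K\nabla_k\varphi\,\Psi\,d\mu+\int_K\langle\nabla\nabla_k\varphi,\nabla\Psi\rangle\,d\mu=\int_Kf_1\nabla_k^*\Psi\,d\mu .
$$
By Lemma \ref{l:dense} we may take $\Psi=\Psi_k:=\theta_k^2\nabla_k\varphi$. Let $S^2=\sum_{k\le n}\lambda_k^{-\alpha}\|\theta_k\nabla_k\varphi\|^2$ and $A=\|\nabla^2\varphi\|$. Since $|\nabla\theta_k|\le\lambda_k^{-\alpha/2}$, we have $\sum_{k\le n}\|\nabla\Psi_k\|^2\le(A+2S)^2$. Summing over $k\le n$ and using \eqref{div}, we get $S^2\le A(A+2S)+\|f_1\|(A+3S)$. This bounds $S$ independently of $n$.
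\end{proof}

Fix an index $i$ and write $x=x_ie_i+z$ with $z\in Z:=e_i^\perp$. Suppose that for some open ball $N$
\begin{equation}\label{chart}
K\cap N=\{x_i\le\psi(z)\}\cap N ,
\end{equation}
where $\psi:Z\to\R$ is Lipschitz, and is smooth outside a finite set on each line parallel to an axis. Let $\chi$ be a Lipschitz function supported in a smaller concentric ball. For $t>0$ define
$$
U_k(t,z)=(\chi\nabla_k\varphi)(x),\quad V(t,z)=(\chi D_i\varphi)(x),\quad\text{where }x=(\psi(z)-t)e_i+z .
$$
These functions are taken to be zero if $x\notin N$. We use the notation of the Appendix.

\begin{lem}\label{l:chart}
\begin{itemize}
\item[(a)] $V$ and the $U_k$ belong to ${\mathcal W}$, and
$$
\sum_k\big(\|\partial_tU_k\|^2+\|\nabla U_k\|^2+\lambda_k^{-\alpha}\|U_k\|^2\big)<\infty .
$$
\item[(b)] $U_k(0)=-V(0)\nabla_k\psi$ for $k\ne i$.
\item[(c)] If $V(0)=0$, then \eqref{weak} holds with $v=\chi\Psi$ for every $\Psi\in\Wa(H,\mu)$.
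\end{itemize}
\end{lem}
\begin{proof}
(a) In $N$ the measure $\mu$ is comparable with the image of $dt\,d\mu_Z$. The change of variables is bi-Lipschitz on the planes parallel to $e_i$ and $e_h$, and it turns $\partial_t$ into $-D_i$ and $\nabla_h$ into $\nabla_h+\nabla_h\psi\,D_i$. Since $|\nabla\psi|$ is bounded, $U_k\in{\mathcal W}$ and the first two terms are summable. Also $V$ is a multiple of $U_i$.

Let $\tau=\lambda_k^{\alpha/2}$. Comparing $U_k(t)$ with $U_k(t+\tau)$ for $0<t<\tau$, we get
$$
\|U_k\|^2\le3\|U_k\one_{\{t\ge\tau\}}\|^2+2\tau^2\|\partial_tU_k\|^2 .
$$
On the support of $\chi$ we have $\dist(x,K^c)\ge t/C$, so that $\theta_k\ge1/C$ for $t\ge\tau$. Divide by $\tau^2$, sum over $k$ and use Lemma \ref{l:Cacc}.

(b) On almost every plane parallel to $e_i$ and $e_k$, $\varphi$ is of class $H^2$ in the section of $\mathring K\cap N$. Its trace on the curve $x_i=\psi(z)$ vanishes in $N$, because $\widetilde\varphi$ is of class $H^1_{\rm loc}$ in the whole plane. Hence the trace of the tangential derivative $D_k\varphi+D_k\psi\,D_i\varphi$ vanishes on the smooth arcs of that curve.

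(c) Let $\zeta_s=\min\{1,(\psi(z)-x_i)_+/s\}$. The function $\zeta_s\chi\Psi$ is admissible in \eqref{weak}. By (b), $U_k(0)=0$ for all $k$, so
$$
\Big|\int_K\chi\Psi\langle\nabla\varphi,\nabla\zeta_s\rangle d\mu\Big|\le\frac Cs\|U\one_{\{t<s\}}\|\|\Psi\|\le C\|\one_{\{t<s\}}\partial_tU\|\|\Psi\| .
$$
This tends to $0$ with $s$. The other terms converge by dominated convergence.
\end{proof}

\subsection{Balls}

\begin{thm}\label{t:ball}
Let $\alpha\in[0,1]$, $y\in H$, $r>0$. The ball $K=\{|x-y|\le r\}$ has maximal regularity if and only if \eqref{ball} holds. If \eqref{ball} fails, then $R(\lambda,L^K_\alpha)f\notin\Wb(K,\mu)$ for every nonzero $f\ge0$ in $L^2(K,\mu)$.
\end{thm}
\begin{proof}
For $g=|x-y|^2-r^2$ and $M=2$ we have $q_k\le2|y_k|$. So \eqref{ball} implies \eqref{H}, and Theorem \ref{t:smooth} applies.

Assume that \eqref{ball} fails, that $f\ge0$ is nonzero and that $\varphi\in\Wb(K,\mu)$. Given $a\in\partial K$, choose $i$ with $a_i\ne y_i$. Changing the sign of $e_i$ if needed, let $a_i-y_i=2c>0$. Then \eqref{chart} holds in a small ball centered at $a$, with
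$$
\psi(z)=y_i+\max\Big\{c^2,\ r^2-\sum_{k\ne i}(z_k-y_k)^2\Big\}^{1/2},
$$
and $D_k\psi=-(z_k-y_k)/(\psi-y_i)$ there. Since $\|U_k(0)\|^2\le2\|U_k\|\|\partial_tU_k\|$, Lemma \ref{l:chart}(a) gives $\sum_k\lambda_k^{-\alpha/2}\|U_k(0)\|^2<\infty$. By Lemma \ref{l:chart}(b),
$$
\int_ZV(0)^2\,\Sigma\,d\mu_Z<\infty,\qquad\Sigma(z):=\sum_{k\ne i}b_k(z_k-y_k)^2,\quad b_k:=\lambda_k^{1-3\alpha/2}.
$$
But $b_k\lambda_k\le1$ and \eqref{ball} fails, so
$$
\int_Ze^{-\Sigma}d\mu_Z=\prod_{k\ne i}(1+2b_k\lambda_k)^{-1/2}\exp\Big(-\frac{b_ky_k^2}{1+2b_k\lambda_k}\Big)=0 .
$$
Thus $\Sigma=\infty$ a.e., and $V(0)=0$.

By Lemma \ref{l:chart}(c) and a finite partition of unity, \eqref{weak} holds for every $v\in\Wa(H,\mu)$ vanishing outside a compact set. By Lemma \ref{l:dense} it holds for all $v\in\Wa(H,\mu)$. This means $\widetilde\varphi=R(\lambda,L_\alpha)\widetilde f$, and therefore
$$
0=\int_{K^c}\widetilde\varphi\,d\mu=\int_0^\infty e^{-\lambda t}\int_{K^c}e^{tL_\alpha}\widetilde f\,d\mu\,dt .
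$$
The inner integral is nonnegative. By the Hermite expansion it tends to $\mu(K^c)\int_Kf\,d\mu>0$ as $t\to\infty$. This is a contradiction.
\end{proof}

\subsection{A convex set without maximal regularity}
If $\Tr Q^{1-2\alpha}=\infty$, the sequence $(\lambda_k^{1/2-\alpha})$ is not square summable. So there are numbers $c_k>0$ with $\sum c_k^2<\infty$ and $\sum c_k\lambda_k^{1/2-\alpha}=\infty$.

\begin{thm}\label{t:cone}
Let $\Tr Q^{1-2\alpha}=\infty$ and let $c_k$ be as above. The set
$$
K=\Big\{x\in H:\ |x|\le1,\ \ x_1+\sum_{k\ge2}c_k|x_k|\le0\Big\}
$$
is closed, bounded and convex, it has nonempty interior, and $R(\lambda,L^K_\alpha)1\notin\Wb(K,\mu)$.
\end{thm}
\begin{proof}
The function $\psi(z)=-\sum_{k\ge2}c_k|z_k|$ is concave and Lipschitz, which gives the first assertions. Suppose that $\varphi=R(\lambda,L^K_\alpha)1\in\Wb(K,\mu)$. We use \eqref{chart} with $i=1$, with the open unit ball as $N$, and with a radial $\chi$.

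Let $k\ge2$. By uniqueness $\varphi$ is even in $x_k$, so $U_k$ is odd in $z_k$. Hence $\widehat U_k:=\sgn(z_k)U_k$ belongs to ${\mathcal W}$, and its derivatives are those of $U_k$ multiplied by $\sgn(z_k)$. By Lemma \ref{l:chart}(b), $\widehat U_k(0)=d_kV(0)$, where $d_k=c_k\lambda_k^{(1-\alpha)/2}$. Lemma \ref{l:app}(b) and the identity $\nabla_k+\nabla_k^*=\lambda_k^{-(1+\alpha)/2}z_k$ give
\begin{align*}
d_k\B_k(U_k,V)=\B_k(U_k,\widehat U_k)&=-\lambda_k^{-(1+\alpha)/2}\int_0^\infty\!\!\int_Z|z_k|U_k\partial_tU_k\,d\mu_Z\,dt\\
&=\frac{d_k^2}2\lambda_k^{-(1+\alpha)/2}\int_Z|z_k|V(0)^2d\mu_Z .
\end{align*}
Therefore
$$
\int_ZV(0)^2\sum_{k=2}^nc_k\lambda_k^{-\alpha}|z_k|\,d\mu_Z=2\sum_{k=2}^n\B_k(U_k,V).
$$
The right hand side is bounded in $n$, by Lemmas \ref{l:app}(c) and \ref{l:chart}(a). The series $\sum c_k\lambda_k^{-\alpha}|z_k|$ diverges a.e., by Kolmogorov's three series theorem and the zero--one law. Hence $V(0)=0$.

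Let $B$ be the closed unit ball and $T=R(\lambda,L^B_\alpha)$. We can take $\chi=1$ on any given compact subset of $N$. So Lemmas \ref{l:chart}(c) and \ref{l:dense} show that $T\one_K=\widetilde\varphi$ in $B$. In particular $T\one_K$ vanishes outside $K$. Since $T$ preserves positivity, it leaves invariant the subspace $L^2(K,\mu)$ of $L^2(B,\mu)$. Being self-adjoint, it commutes with multiplication by $\one_K$. Then this multiplication preserves the range of $T^{1/2}$, which is the form domain $\Wo(B,\mu)$. But $1-|x|^2\in\Wo(B,\mu)$, whereas $\one_K(1-|x|^2)$ has a jump on each line $z+\R e_1$ with $|z|$ small. These lines form a set of positive measure, a contradiction.
\end{proof}

\appendix
\section{A bilinear form in a half-space}

Let $Z$ be the closed span of some of the $e_k$, and let $\mu_Z$ be the projection of $\mu$ on $Z$. Here $\nabla$ involves only the variables of $Z$. Set
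$$
{\mathcal W}=H^1\big((0,\infty);L^2(Z,\mu_Z)\big)\cap L^2\big((0,\infty);\Wa(Z,\mu_Z)\big).
$$
Each $V\in{\mathcal W}$ has a trace $V(0)\in L^2(Z,\mu_Z)$. For $e_k\in Z$ define
$$
\B_k(U,V)=-\int_0^\infty\!\!\int_Z\big(\partial_tU\,\nabla_kV+\nabla_k^*U\,\partial_tV\big)\,d\mu_Z\,dt .
$$
This is a continuous bilinear form on ${\mathcal W}$, by \eqref{Hardy0}. The next lemma is a Gaussian version of the classical fact that the integral of a Jacobian depends only on boundary values.

\begin{lem}\label{l:app}
Let $U,V\in{\mathcal W}$.
\begin{itemize}
\item[(a)] If $V\in C^1_c([0,\infty);\Wa(Z,\mu_Z))$, then $\B_k(U,V)=\int_ZU(0)\nabla_kV(0)\,d\mu_Z$.
\item[(b)] If $V(0)=0$, then $\B_k(U,V)=0$.
\item[(c)] If $U=(U_k)$ is a finite family in ${\mathcal W}$, then
$$
\Big|\sum_k\B_k(U_k,V)\Big|\le\|\partial_tU\|\|\nabla V\|+\Big(\|\nabla U\|^2+\sum_k\lambda_k^{-\alpha}\|U_k\|^2\Big)^{1/2}\|\partial_tV\| .
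$$
\end{itemize}
\end{lem}
\begin{proof}
In case (a), the inner integral in the definition of $\B_k$ is the derivative of $t\mapsto\int_ZU\nabla_kV\,d\mu_Z$. If $V(0)=0$, then translating, truncating and mollifying in $t$ we approximate $V$ in ${\mathcal W}$ by elements of $C^1_c((0,\infty);\Wa(Z,\mu_Z))$, and (b) follows from (a). Statement (c) follows from \eqref{div} and the Cauchy--Schwarz inequality.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMM} D. Addona, G. Menegatti, M. Miranda Jr., \emph{Characterizations of Sobolev spaces on sublevel sets in abstract Wiener spaces}, arXiv:2210.15544.

\bibitem{Ag} S. Agmon, \emph{Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations}, Princeton University Press, 1982.

\bibitem{BDPT} V. Barbu, G. Da Prato, L. Tubaro, \emph{Kolmogorov equation associated to the stochastic reflection problem on a smooth convex set of a Hilbert space}, Ann. Probab. \textbf{37} (2009), 1427--1458.

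\bibitem{Bo} V. I. Bogachev, \emph{Gaussian Measures}, American Mathematical Society, 1998.

\bibitem{Ca} G. Cappa, \emph{On the Ornstein--Uhlenbeck operator in convex sets of Banach spaces}, arXiv:1503.02836.

\bibitem{CL} P. Celada, A. Lunardi, \emph{Traces of Sobolev functions on regular surfaces in infinite dimensions}, J. Funct. Anal. \textbf{266} (2014), 1948--1987.

\bibitem{DL10} G. Da Prato, A. Lunardi, \emph{On the Dirichlet semigroup for Ornstein--Uhlenbeck operators in subsets of Hilbert spaces}, J. Funct. Anal. \textbf{259} (2010), 2642--2672; arXiv:1006.1523.

\bibitem{DL13} G. Da Prato, A. Lunardi, \emph{Maximal $L^2$ regularity for Dirichlet problems in Hilbert spaces}, J. Math. Pures Appl. \textbf{99} (2013), 741--765; arXiv:1201.3809.

\bibitem{DL15} G. Da Prato, A. Lunardi, \emph{Maximal Sobolev regularity in Neumann problems for gradient systems in infinite dimensional domains}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{51} (2015), 1102--1123.

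\bibitem{DZ} G. Da Prato, J. Zabczyk, \emph{Second Order Partial Differential Equations in Hilbert Spaces}, Cambridge University Press, 2002.

\bibitem{Gr} P. Grisvard, \emph{Elliptic Problems in Nonsmooth Domains}, Pitman, 1985.

\bibitem{Hi} M. Hino, \emph{Dirichlet spaces on $H$-convex sets in Wiener space}, Bull. Sci. Math. \textbf{135} (2011), 667--683.

\bibitem{Ka} J. Kadlec, \emph{The regularity of the solution of the Poisson problem in a domain whose boundary is similar to that of a convex domain} (Russian), Czechoslovak Math. J. \textbf{14} (1964), 386--393.

\bibitem{LMP} A. Lunardi, G. Metafune, D. Pallara, \emph{Dirichlet boundary conditions for elliptic operators with unbounded drift}, Proc. Amer. Math. Soc. \textbf{133} (2005), 2625--2635; erratum, \textbf{134} (2006), 2479--2480.

\bibitem{MS} V. G. Maz'ya, T. O. Shaposhnikova, \emph{Theory of Sobolev Multipliers}, Springer, 2009.

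\bibitem{WYZZZ} Z. Wang, J. Yu, F. Zhang, X. Zhang, S. Zhao, \emph{Sobolev spaces in infinite dimensions}, arXiv:2602.04136.

\end{thebibliography}

\end{document}
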